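\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremS}{Theorem S}
\newtheorem*{theoremOP}{Theorem OP}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An explicit compact quasinilpotent operator\\
without non-trivial extended eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkarin proved, by a category argument, that some compact
quasinilpotent Hilbert space operator $T$ has no extended eigenvalue
other than $1$: if $X$ is bounded, $XT=\lambda TX$ and
$\lambda\neq1$, then $X=0$. We give a short elementary proof by
checking that the operator
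$Tf(x)=\int_{-\infty}^x e^{y^3-x^3}f(y)\,dy$ on $L_2(\R)$ has these
properties.
\end{abstract}

\section{Introduction}

We work with complex scalars and write $L(\BB)$ for the bounded linear
operators on a Banach space $\BB$. Given $T\in L(\BB)$, put
$$
\Sigma(T)=\{\lambda\in\C:\ XT=\lambda TX\ \text{for some non-zero }
X\in L(\BB)\}.
$$
The elements of $\Sigma(T)$ are the {\it extended eigenvalues} of $T$.
The choice $X=I$ shows that $1$ is one of them.

Biswas, Lambert and Petrovic \cite{blp} proved that
$\Sigma(V)=(0,\infty)$ for the Volterra operator $V$ on $L_2[0,1]$.
They asked whether a Hilbert space operator with $\Sigma(T)=\{1\}$ can
be compact, and whether it can be quasinilpotent. Familiar operators
with $\Sigma(T)=\{1\}$, such as $I+V$ \cite{lam} and the Ces\`aro
operator on $L_2[0,\infty)$ \cite{llpz}, are neither. Shkarin
\cite[Theorem~1.1]{shk} settled both questions.

\begin{theoremS}
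A separable infinite dimensional Hilbert space carries a compact
quasinilpotent operator whose only extended eigenvalue is $1$.
\end{theoremS}

His proof uses the above description of $\Sigma(V)$, a calculation for
bilateral weighted shifts, Apostol's theorem \cite{apo} on the density
of similarity orbits, an $F_\sigma$ lemma and the Baire theorem. It
does not identify the operator, and we know of no other proof in the
literature. Since separable infinite dimensional Hilbert spaces are
unitarily equivalent, Theorem~S is contained in the following
statement.

\begin{theorem}\label{main}
The formula
\begin{equation}\label{T}
Tf(x)=\int_{-\infty}^x e^{y^3-x^3}f(y)\,dy
\end{equation}
defines a compact quasinilpotent operator on $L_2(\R)$, and
$\Sigma(T)=\{1\}$.
\end{theorem}

The proof needs none of the five ingredients just listed. Testing
$XT=\lambda TX$ on weighted translates of two bump functions produces
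a solution of $\partial_tF+\lambda\partial_sF=0$ dominated by
$e^{t^3-s^3}$. For real $\lambda$ this solution is constant along
lines, and for non-real $\lambda$ it is an entire function of
$s-\lambda t$. In both cases the bound forces $F=0$, unless
$\lambda=1$.

The operator (\ref{T}) is not new. It is the inverse of
$\frac{d}{dx}+3x^2$, which is the complex Airy operator
$-\frac{d^2}{dx^2}+ix$ up to Fourier transform and rescaling. The
latter is well known to have compact resolvent and empty spectrum; see
\cite[Section~14.3]{hel} and \cite{as}. Our contribution is the
equality $\Sigma(T)=\{1\}$. Its proof can be viewed as a continuous
counterpart of Shkarin's matrix calculation for bilateral shifts
\cite[Proposition~2.1]{shk}.

Section~2 contains two lemmas, and Section~3 completes the proof of
Theorem~\ref{main}. Section~4, which is not needed for that proof,
gives two applications: we recover Shkarin's result that the property
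$\Sigma(T)=\{1\}$ is generic, and we answer his question about Banach
spaces.

\section{Auxiliary results}

In the rest of the paper $T$ is given by (\ref{T}), $\HH=L_2(\R)$, and
the inner product is linear in the first variable. We begin by
verifying the known properties of $T$.

\begin{lemma}\label{compact}
The operator $T$ is Hilbert--Schmidt and has no eigenvalues. In
particular, it is compact and quasinilpotent.
\end{lemma}

\begin{proof}
Substituting $x=m+r$, $y=m-r$, so that $x^3-y^3=6m^2r+2r^3$, we get
$$
\iint_{y<x}e^{2(y^3-x^3)}\,dx\,dy
=2\int_0^\infty\!\!\int_\R e^{-12m^2r-4r^3}\,dm\,dr
=\int_0^\infty\sqrt{\frac{\pi}{3r}}\;e^{-4r^3}\,dr<\infty.
$$
Thus $T$ is Hilbert--Schmidt. Suppose that $Tf=\mu f$ with $f\in\HH$.
The function $g(x)=e^{x^3}f(x)$ is integrable on each left half-line,
and $\int_{-\infty}^x g(y)\,dy=\mu g(x)$ almost everywhere. If
$\mu=0$, this gives $g=0$. If $\mu\neq0$, then $g$ has a $C^1$
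representative with $\mu g'=g$. Hence $f(x)=ce^{x/\mu-x^3}$, which is
square integrable near $-\infty$ only if $c=0$. So $T$ has no
eigenvalues and, being compact, has spectrum $\{0\}$.
\end{proof}

\begin{lemma}\label{pde}
Let $\lambda\in\C\setminus\{1\}$, $C\geq0$, and let $F:\R^2\to\C$ be a
$C^1$ function such that
$$
\partial_tF+\lambda\,\partial_sF=0\quad\text{and}\quad
|F(s,t)|\leq Ce^{t^3-s^3}\quad\text{on }\R^2.
$$
Then $F=0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be real. For each $c\in\R$ the function
$t\mapsto F(c+\lambda t,t)$ has zero derivative, so it is constant.
Its modulus is at most $C\exp(t^3-(c+\lambda t)^3)$. Since
$\lambda^3\neq1$, the exponent is a polynomial of degree three and is
therefore unbounded below. Hence the constant is zero, and $F=0$.

Now let $\lambda$ be non-real. Then $(s,t)\mapsto z=s-\lambda t$ is a
real-linear bijection of $\R^2$ onto $\C$, and we can write
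$F(s,t)=G(z)$. By the chain rule,
$$
0=\partial_tF+\lambda\,\partial_sF
=(\lambda-\overline\lambda)\,\frac{\partial G}{\partial\overline z},
$$
so $G$ is entire. We use the classical device of multiplying $G$ by
its reflection in a point. For $z_0=1+\lambda$,
$$
|G(z_0+z)G(z_0-z)|=|F(1+s,-1+t)F(1-s,-1-t)|
\leq C^2e^{-4-6s^2-6t^2}.
$$
The entire function $G(z_0+z)G(z_0-z)$ thus tends to zero at infinity,
and it vanishes identically by Liouville's theorem. A product of two
non-zero entire functions is non-zero, so $G=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\lambda\neq1$ and let $X\in L(\HH)$ satisfy $XT=\lambda TX$. In
view of Lemma~\ref{compact}, it remains to show that $X=0$.

Take any $\varphi,\psi\in C_c^\infty(\R)$, supported in $[0,\infty)$
and in $(-\infty,0]$ respectively. For $s,t\in\R$ put
\begin{equation}\label{F}
u_s(x)=e^{-x^3}\varphi(x-s),\quad v_t(x)=e^{x^3}\psi(x-t),\quad
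F(s,t)=\langle Xu_s,v_t\rangle.
\end{equation}
Since $u_s$ is supported in $[s,\infty)$ and $v_t$ in $(-\infty,t]$,
we have $\|u_s\|\leq e^{-s^3}\|\varphi\|$ and
$\|v_t\|\leq e^{t^3}\|\psi\|$. Therefore
\begin{equation}\label{bound}
|F(s,t)|\leq\|X\|\,\|\varphi\|\,\|\psi\|\,e^{t^3-s^3}.
\end{equation}

As $\varphi$ and $\psi$ are smooth and compactly supported, the maps
$s\mapsto u_s$ and $t\mapsto v_t$ are smooth from $\R$ to $\HH$, and
so $F$ is smooth. Their derivatives are
$\dot u_s(x)=-e^{-x^3}\varphi'(x-s)$ and
$\dot v_t(x)=-e^{x^3}\psi'(x-t)$. Inserting these in (\ref{T}) and in
the formula $T^*g(y)=\int_y^\infty e^{y^3-x^3}g(x)\,dx$, we find
\begin{equation}\label{der}
T\dot u_s=-u_s,\qquad T^*\dot v_t=v_t.
\end{equation}
Consequently
$$
-\partial_tF=\langle XT\dot u_s,\dot v_t\rangle
=\lambda\langle TX\dot u_s,\dot v_t\rangle
=\lambda\langle X\dot u_s,v_t\rangle=\lambda\,\partial_sF.
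$$
By (\ref{bound}) and Lemma~\ref{pde}, $F=0$.

Finally, let $f,g\in C_c^\infty(\R)$ be supported in some interval
$[-a,a]$. The functions $\varphi(x)=e^{(x-a)^3}f(x-a)$ and
$\psi(x)=e^{-(x+a)^3}g(x+a)$ are admissible above and give $u_{-a}=f$,
$v_a=g$. Hence $\langle Xf,g\rangle=F(-a,a)=0$. Since $C_c^\infty(\R)$
is dense in $\HH$, we conclude that $X=0$. \qed

\section{Concluding remarks}

Let $\Omega$ be the set of compact quasinilpotent operators on $\HH$,
with the norm topology. Shkarin's argument also shows that the
operators $S$ with $\Sigma(S)\neq\{1\}$ form a set of first category
in $\Omega$ \cite[Theorem~3.1]{shk}. This too follows from
Theorem~\ref{main}. Apostol's theorem is again unnecessary, because we
are free to multiply $T$ by scalars.

\begin{proposition}
The set $U=\{S\in\Omega:\Sigma(S)=\{1\}\}$ is a dense $G_\delta$-set
in $\Omega$.
\end{proposition}

\begin{proof}
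Let $P_n$ be the orthogonal projection onto the span of the first $n$
vectors of a fixed orthonormal basis of $\HH$. For the $G_\delta$
property we follow \cite[Lemma~2.4]{shk}. The set $\Omega\setminus U$
is the union over $n\geq1$ of the sets $E_n$ of those $S\in\Omega$ for
which $XS=\lambda SX$ has a solution $(\lambda,X)$ with
$$
1/n\leq|\lambda-1|\leq n,\qquad\|X\|\leq1,\qquad\|P_nXP_n\|\geq1/n.
$$
Let $S_k\in E_n$ converge to $S\in\Omega$. Along a subsequence, the
corresponding $\lambda_k$ converge and the corresponding $X_k$
converge in the weak operator topology. The equation and the
inequalities pass to the limit, so $E_n$ is closed.

For density, note that $cRTR^{-1}\in U$ whenever $c\neq0$ and $R$ is
invertible. The norm closure $D$ of the set of these operators is
invariant under similarity, and it suffices to prove that
$\Omega\subseteq D$.

Fix $n\geq1$ and a non-zero $f\in\HH$. As $T$ has no eigenvalues, the
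vectors $f_j=T^jf$, $1\leq j\leq n$, are linearly independent. Let $M$
be their span. For $0<\varepsilon<1$ define $R_\varepsilon$ by
$R_\varepsilon f_j=\varepsilon^{n-j}f_j$ and $R_\varepsilon=I$ on
$M^\perp$. The operator $\varepsilon R_\varepsilon TR_\varepsilon^{-1}$
sends $f_j$ to $f_{j+1}$ for $j<n$. On $\C f_n+M^\perp$ it agrees with
$\varepsilon R_\varepsilon T$, whose norm is $O(\varepsilon)$. Letting
$\varepsilon\to0$, we see that $D$ contains the direct sum of a
nilpotent $n\times n$ Jordan block and zero. A strictly triangular
matrix becomes similar to this block after an arbitrarily small
perturbation of the entries adjacent to the diagonal. Hence $D$
contains every nilpotent $N$ with $N=P_nNP_n$.

Now let $S\in\Omega$ and $S_n=P_nSP_n$. By compactness, $S_n\to S$ in
norm. The spectral radii satisfy
$\limsup_n r(S_n)\leq\|S^k\|^{1/k}$ for every $k$, so $r(S_n)\to0$.
Triangularizing $S_n$ in an orthonormal basis of $P_n\HH$ and deleting
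the diagonal, we obtain a nilpotent $N_n\in D$ with
$\|S_n-N_n\|=r(S_n)$. Thus $S=\lim N_n\in D$.
\end{proof}

Question~4.3 of \cite{shk} asks on which Banach spaces Theorem~S
holds. We answer it by the standard method of transferring an operator
along a biorthogonal system, using the following theorem of Ovsepian
and Pe\l czy\'nski \cite{op}.

\begin{theoremOP}
If $\BB$ is a separable infinite dimensional Banach space, there are
bounded sequences $(b_n)$ in $\BB$ and $(b_n^*)$ in $\BB^*$ such that
$b_m^*(b_n)=\delta_{mn}$, the $b_n$ span a dense subspace, and the
$b_n^*$ separate the points of $\BB$.
\end{theoremOP}

\begin{proposition}
A non-zero Banach space $\BB$ carries a compact quasinilpotent
operator $S$ with $\Sigma(S)=\{1\}$ if and only if it is separable and
infinite dimensional.
\end{proposition}

\begin{proof}
If $\BB$ is finite dimensional or non-separable, a compact
quasinilpotent $S$ cannot have dense range. Then $XS=0$ for some $X$
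of rank one, and $0\in\Sigma(S)$.

For the converse we first check that $\Sigma(T^2)=\{1\}$. Let
$XT^2=\mu^2T^2X$ with $\mu^2\neq1$, and define $F$ by (\ref{F}).
Differentiating (\ref{der}) gives $T^2\ddot u_s=u_s$ and
$(T^*)^2\ddot v_t=v_t$. It follows that
$\partial_t^2F=\mu^2\partial_s^2F$, that is,
$$
(\partial_t+\mu\partial_s)(\partial_t-\mu\partial_s)F=0.
$$
The first derivatives of $F$ obey (\ref{bound}) with $\varphi'$ in
place of $\varphi$ or $\psi'$ in place of $\psi$. So Lemma~\ref{pde}
with $\lambda=\mu$ gives $(\partial_t-\mu\partial_s)F=0$, and with
$\lambda=-\mu$ it then gives $F=0$. As in Section~3, $X=0$.

By Lemma~\ref{compact}, $T^2$ is injective and of trace class. Hence
$T^2=\sum_{n=1}^\infty\alpha_n^2\langle\,\cdot\,,f_n\rangle g_n$, where
$(f_n)$ and $(g_n)$ are orthonormal, $\alpha_n>0$ and
$\sum\alpha_n^2<\infty$. With $b_n$, $b_n^*$ as in Theorem~OP, define
$J:\HH\to\BB$ and $Q:\BB\to\HH$ by
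$$
Jf=\sum_{n=1}^\infty\alpha_n\langle f,f_n\rangle b_n,\qquad
Qb=\sum_{n=1}^\infty\alpha_nb_n^*(b)g_n.
$$
Both series converge in operator norm, so $J$ and $Q$ are compact.
Moreover, $J$ has dense range, $Q$ is injective and $QJ=T^2$. The
compact operator $S=JQ$ is quasinilpotent, since $S^{k+1}=JT^{2k}Q$.
If $X\in L(\BB)$ and $XS=\lambda SX$ with $\lambda\neq1$, then
$(QXJ)T^2=\lambda T^2(QXJ)$. Therefore $QXJ=0$, and so $X=0$.
\end{proof}

We do not address the other problem posed in \cite{shk}, that of
describing all subsets of $\C$ which occur as sets of extended
eigenvalues.

\end{document}
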